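\documentclass[a4paper,onecolumn,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Tensor Radii via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun and M\"uller-Hermes proved that the tensor radius of an $n$-dimensional normed space lies between $\sqrt n$ and $n$, and that the value $n$ characterizes Euclidean spaces. We give a short deterministic proof, valid over the real and the complex field. It rests on two facts about the determinant: Hadamard's inequality, and the fact that its derivative at the identity is the trace. The first, applied to tensors introduced by Bravyi, replaces the use of random tensors. The second replaces John's decomposition of the identity. The same two lemmas give the tensor radius of spaces with proportional John and Loewner ellipsoids, and of operators with Euclidean domain or range.
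\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonzero finite-dimensional normed space over $\K=\mathbb{R}$ or $\K=\mathbb{C}$, and let $B_{X^*}$ be the unit ball of its dual. The \emph{injective} and \emph{projective} norms of a tensor $z\in X^{\otimes k}$ are
\begin{align*}
\|z\|_{\e_k(X)} &= \sup\Big\{ |(f_1\otimes\cdots\otimes f_k)(z)| ~:~ f_1,\dots,f_k\in B_{X^*}\Big\},\\
\|z\|_{\pi_k(X)} &= \inf\Big\{ \sum_i \|x_{i1}\|\cdots\|x_{ik}\| ~:~ z=\sum_i x_{i1}\otimes\cdots\otimes x_{ik}\Big\}.
\end{align*}
For an operator $T:X\to Y$ between two such spaces, set
\[
\tau_k(T)=\|T^{\otimes k}\|^{1/k}_{\e_k(X)\to\pi_k(Y)},\qquad \tau_\infty(T)=\lim_{k\to\infty}\tau_k(T),
\]
and write $\rho_k(X)=\tau_k(\id_X)$ for $k\leq\infty$. The numbers $\tau_\infty(T)$ and $\rho_\infty(X)$ are the \emph{tensor radii} of $T$ and of $X$, introduced by Aubrun and M\"uller-Hermes \cite{AMH21}. The purpose of this article is to prove their main results by elementary linear algebra.

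\subsection*{Results on normed spaces:} The central statement is \cite[Theorem 1.1]{AMH21}.

\begin{thm}\label{thm:main}
Every $n$-dimensional normed space $X$, real or complex, satisfies
\[ \sqrt n\leq\rho_\infty(X)\leq n, \]
with equality on the right exactly when $X$ is Euclidean.
\end{thm}

Let $d_X$ be the Banach--Mazur distance from $X$ to $\ell_2^n$, i.e., the infimum of $\|U\|\,\|U^{-1}\|$ over linear bijections $U:\ell_2^n\to X$. We also recover \cite[Theorem~1.2]{AMH21}.

\begin{thm}\label{thm:proportional}
If the John and Loewner ellipsoids of an $n$-dimensional normed space $X$ are proportional, then $\rho_\infty(X)=n/d_X$.
\end{thm}

\subsection*{Results on operators:} The \emph{nuclear norm} $\|T\|_N$ is the infimum of $\sum_i\|f_i\|\,\|y_i\|$ over decompositions $T=\sum_i f_i(\cdot)y_i$. The third statement is \cite[Theorem 1.4]{AMH21}.

\begin{thm}\label{thm:nuclear}
Let $T:X\to Y$ be an operator between finite-dimensional normed spaces. If $X$ or $Y$ is Euclidean, then $\tau_\infty(T)=\|T\|_N$.
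\end{thm}

\subsection*{Earlier proofs and the present one:} The proof of Theorem \ref{thm:main} in \cite{AMH21} has two substantial inputs. The lower bounds need an estimate on the injective norm of a random tensor \cite[Lemma 4.3]{AMH21}, which comes from a net argument and a concentration inequality (see \cite{DM26} for an approach to such estimates by moments, and \cite{AMH23} for a construction over the reals based on the Hurwitz matrix equations). The equality case needs John's decomposition of the identity over contact points, which is fed into a factorization bound involving nuclear norms. The same authors later identified $\tau_\infty$ with the $2$-dominated norm \cite{AMH24}. This gives a second route to the theorem, which still uses random tensors and relies in addition on Pietsch's factorization theorem and on the duality of operator ideals.

We need none of these tools. The random tensor is replaced by a determinant, whose injective norm is bounded by Hadamard's inequality (Lemma \ref{lem:det}). The decomposition of the identity and the factorization bound are replaced by an induction on $k$, in which each step differentiates a determinant (Lemma \ref{lem:slice}). Both lemmas are proved in full, and Theorem \ref{thm:main} follows from them by the Cauchy--Schwarz inequality. The first mechanism is already visible in dimension two.

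\begin{example}
The bilinear form $\det(x_1,x_2)$ on $\ell_2^2$ has norm $1$ and two nonzero coefficients, equal to $\pm1$. This gives $\rho_2(\ell_2^2)\geq 2^{1/2}$. The $8$-linear form
\[ \det(x_1\otimes x_2,\ x_3\otimes x_4,\ x_5\otimes x_6,\ x_7\otimes x_8) \]
still has norm $1$, but it has $4!$ such coefficients, so that $\rho_8(\ell_2^2)\geq 24^{1/8}>2^{1/2}$. With $m$ vectors in each column, the bound is at least $2\eu^{-1/m}$, which tends to $2$.
\end{example}

These tensors are not new. They are the \emph{generalized determinant states} of Bravyi \cite[Section V]{Bra03}, who showed that their entanglement per particle is asymptotically maximal; see also Derksen and Makam \cite{DM18}. The computation of the projective norm of a determinant from Hadamard's inequality is in \cite{Der16}. Although the tensors are less entangled than random ones, the loss disappears in the $k$th root. To our knowledge they have not been applied to tensor radii before.

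The perturbation in Lemma \ref{lem:slice} is the classical variational argument of John \cite{Joh48} and Lewis \cite{Lew79}, and the induction is the usual way of tensorizing a summing inequality (compare \cite{Hol70}). From \cite{AMH21} we keep the plan of comparing both tensor norms with a Hilbert--Schmidt norm, the choice of an orthonormal basis containing one short vector, and the reduction of Theorem \ref{thm:nuclear} to an inequality for the trace.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:spaces} contains the two lemmas and the proofs of Theorems \ref{thm:main} and \ref{thm:proportional}. Theorem \ref{thm:nuclear} is proved in Section \ref{sec:operators}. In Section~\ref{sec:further} we comment on the rate of convergence and on the formula of \cite{AMH24}.

\section{Notation and preliminaries}\label{sec:prelim}

Elements of $\K^n$ are columns, linear forms on $\K^n$ are rows, and $\dagger$ is the conjugate transpose. We equip $(\K^n)^{\otimes k}$ with its standard inner product, linear in the second variable. For a column, a row or a tensor, $|\cdot|$ denotes the Euclidean norm of the array of coordinates. Given vectors $u_1,\dots,u_n$ and a multi-index $J=(j_1,\dots,j_k)$, we write $u_J=u_{j_1}\otimes\cdots\otimes u_{j_k}$. If $(u_j)$ is an orthonormal basis, then so is $(u_J)$.

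\subsection{Tensor norms}

By the definition of the projective norm, the norm of a linear form $w$ on $\pi_k(X)$ is the supremum of $|w(x_1\otimes\cdots\otimes x_k)|$ over $x_1,\dots,x_k\in B_X$. This supremum is $\|w\|_{\e_k(X^*)}$, and therefore
\begin{equation}\label{eq:duality}
\|z\|_{\pi_k(X)}=\max\big\{|w(z)| ~:~ \|w\|_{\e_k(X^*)}\leq1\big\}.
\end{equation}
The injective norm of $z\otimes z'$ is the product of the injective norms of $z$ and $z'$. By \eqref{eq:duality}, its projective norm is at least the product of their projective norms. Hence the sequence $\tau_k(T)^k$ is supermultiplicative, and Fekete's lemma shows that $\tau_\infty(T)$ exists and equals $\sup_k\tau_k(T)$.

Applying $A^{\otimes k}$ multiplies either tensor norm by at most $\|A\|^k$. It follows that
\begin{equation}\label{eq:ideal}
\tau_\infty(BTA)\leq\|B\|\,\tau_\infty(T)\,\|A\|.
\end{equation}

\subsection{John position}

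We say that $X=(\K^n,\|\cdot\|)$ is in \emph{John position} if $\|\cdot\|\leq|\cdot|$ and every contraction $A:\ell_2^n\to X$ satisfies $|\det A|\leq1$. Every $n$-dimensional normed space is isometric to one in John position. Indeed, by compactness some contraction $A_0:\ell_2^n\to X$ maximizes $|\det|$. It is invertible, and we replace the norm by $x\mapsto\|A_0x\|$. We will recognize contractions from the formula
\begin{equation}\label{eq:contraction}
\|A\|_{\ell_2^n\to X}=\sup_{f\in B_{X^*}}\ \sup_{|x|\leq 1}|fAx|=\sup_{f\in B_{X^*}}|fA|.
\end{equation}

\section{Tensor radii of normed spaces}\label{sec:spaces}

\subsection{Lower bound by Hadamard's inequality}

For $v_1,\dots,v_r\in(\K^n)^{\otimes m}$, set
\[
v_1\wedge\cdots\wedge v_r=\sum_{\sigma\in\mathfrak{S}_r}\sgn(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(r)},
\]
which we regard as a tensor of order $mr$ over $\K^n$.

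\begin{lem}\label{lem:det}
If $v_1,\dots,v_r\in(\K^n)^{\otimes m}$ are orthonormal and $\Delta=v_1\wedge\cdots\wedge v_r$, then
\[ \|\Delta\|_{\e_{mr}(\ell_2^n)}\leq1\qquad\text{and}\qquad\|\Delta\|_{\pi_{mr}(\ell_2^n)}\geq r!. \]
\end{lem}

\begin{proof}
Let $x_1,\dots,x_{mr}$ be unit vectors in $\ell_2^n$. Grouping them in consecutive blocks of length $m$, write $x_1\otimes\cdots\otimes x_{mr}=y_1\otimes\cdots\otimes y_r$ with unit vectors $y_j\in(\K^n)^{\otimes m}$. Then
\[
\scalar{\Delta}{x_1\otimes\cdots\otimes x_{mr}}=\det\big(\scalar{v_i}{y_j}\big)_{i,j=1}^r .
\]
Since the $v_i$ are orthonormal, each column of this matrix has length at most $1$. By Hadamard's inequality, the determinant has modulus at most $1$. This proves the first claim. It also allows us to take $w=\scalar{\Delta}{\cdot}$ in \eqref{eq:duality}, and $\scalar{\Delta}{\Delta}=r!$ because $\Delta$ is a sum of $r!$ orthonormal tensors.
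\end{proof}

\begin{cor}\label{cor:lower}
Every $n$-dimensional normed space $X$ satisfies $\rho_\infty(X)\geq n/d_X$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:det} to an orthonormal basis, so that $r=n^m$. As $r!\geq(r/\eu)^r$,
\begin{equation}\label{eq:rate}
\rho_{mr}(\ell_2^n)\geq(r!)^{1/(mr)}\geq n\,\eu^{-1/m}.
\end{equation}
Letting $m\to\infty$ gives $\rho_\infty(\ell_2^n)\geq n$. For any linear bijection $U:\ell_2^n\to X$, we have $\rho_\infty(\ell_2^n)\leq\|U^{-1}\|\,\rho_\infty(X)\,\|U\|$ by \eqref{eq:ideal}, and the corollary follows.
\end{proof}

\subsection{Upper bound by differentiating the determinant}

\begin{lem}\label{lem:slice}
If $X=(\K^n,\|\cdot\|)$ is in John position, then for every $z\in X^{\otimes k}$,
\[ |z|\leq n^{k/2}\,\|z\|_{\e_k(X)} . \]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, both sides are the modulus of a scalar. Let $k\geq1$ and $\|z\|_{\e_k(X)}\leq1$. Write $z=\sum_i x_i\otimes b_i$, where $x_i\in X$ and $(b_i)$ is an orthonormal basis of $(\K^n)^{\otimes(k-1)}$, and consider the positive semidefinite matrix
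\[ S=n^{1-k}\sum_i x_ix_i^\dagger . \]
Since $\Tr S=n^{1-k}|z|^2$, we must show that $\Tr S\leq n$.

Let $f\in B_{X^*}$. The tensor $(f\otimes\id)(z)=\sum_i f(x_i)b_i$ has order $k-1$ and injective norm at most $1$. The induction hypothesis gives
\[ fSf^\dagger=n^{1-k}\sum_i|f(x_i)|^2\leq1 . \]
We also have $ff^\dagger\leq1$, because $\|\cdot\|\leq|\cdot|$. Hence $S_t=(1-t)I+tS$ satisfies $fS_tf^\dagger\leq1$ for $0\leq t\leq1$. By \eqref{eq:contraction}, the map $S_t^{1/2}:\ell_2^n\to X$ is a contraction, and so
\[ 1\geq\det S_t=1+t(\Tr S-n)+O(t^2). \]
Letting $t$ decrease to $0$ yields $\Tr S\leq n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $X$ in John position and let $R=\max\{|x| : x\in B_X\}$, so that $\|\cdot\|\leq|\cdot|\leq R\|\cdot\|$. Lemma \ref{lem:slice} with $k=1$ gives $d_X\leq R\leq\sqrt n$. By Corollary~\ref{cor:lower}, we have $\rho_\infty(X)\geq\sqrt n$ in general, and $\rho_\infty(X)\geq n$ if $X$ is Euclidean.

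For the upper bound, choose an orthonormal basis $u_1,\dots,u_n$ with $\|u_1\|=1/R$. Expand $z\in X^{\otimes k}$ as $z=\sum_J z_Ju_J$. By the Cauchy--Schwarz inequality,
\[
\|z\|_{\pi_k(X)}\leq\sum_J|z_J|\,\|u_{j_1}\|\cdots\|u_{j_k}\|
\leq|z|\Big(\sum_{j=1}^n\|u_j\|^2\Big)^{k/2}
\leq|z|\,\big(n-1+R^{-2}\big)^{k/2}.
\]
Bounding $|z|$ by Lemma \ref{lem:slice}, we obtain
\[ \rho_\infty(X)\leq\sqrt{n\,(n-1+R^{-2})}\leq n . \]
If $\rho_\infty(X)=n$, then $R=1$, which means that $\|\cdot\|=|\cdot|$. \qed

\subsection{Proof of Theorem \ref{thm:proportional}}

An ellipsoid is the image of the unit ball $B_2^n$ of $\ell_2^n$ under a linear bijection. The John ellipsoid of $X$ has maximal volume among ellipsoids inside $B_X$, and the Loewner ellipsoid has minimal volume among those containing $B_X$. Choose coordinates in which they are $B_2^n$ and $\alpha B_2^n$. Then $X$ is in John position and $d_X\leq\alpha$.

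Polarity reverses inclusions, and the product of the volumes of an ellipsoid and its polar is constant. Hence $\alpha^{-1}B_2^n$ has maximal volume among ellipsoids inside $B_{X^*}$. In other words, the norm $\alpha^{-1}\|\cdot\|_{X^*}$ is in John position as well. Applying Lemma~\ref{lem:slice} to both norms, we find for $z\in X^{\otimes k}$ and $w\in(X^*)^{\otimes k}$ that
\[
|w(z)|\leq|w|\,|z|\leq\big(n^{k/2}\alpha^{-k}\|w\|_{\e_k(X^*)}\big)\big(n^{k/2}\|z\|_{\e_k(X)}\big).
\]
By \eqref{eq:duality}, this gives $\rho_\infty(X)\leq n/\alpha\leq n/d_X$. The reverse inequality is Corollary \ref{cor:lower}. \qed

\section{Tensor radii of operators}\label{sec:operators}

\subsection{Lower bound by the trace}

In \cite{AMH21,AMH24}, the next inequality is obtained by averaging over the isometry group. We read it directly from Lemma \ref{lem:det}. The use of tensor powers to remove a logarithmic factor is a familiar device in the theory of eigenvalue distributions (see \cite{Pie87}).

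\begin{lem}\label{lem:trace}
Every operator $A:\ell_2^n\to\ell_2^n$ satisfies $|\Tr A|\leq\tau_\infty(A)$.
\end{lem}

\begin{proof}
Fix $m\geq1$. Let $s_1\geq\cdots\geq s_{n^m}\geq0$ be the singular values of $A^{\otimes m}$, and take orthonormal bases $(v_j)$ and $(v'_j)$ with $A^{\otimes m}v_j=s_jv_j'$. For $1\leq r\leq n^m$, we have
\[ A^{\otimes mr}(v_1\wedge\cdots\wedge v_r)=s_1\cdots s_r\; v_1'\wedge\cdots\wedge v_r' . \]
Lemma \ref{lem:det} gives $\tau_\infty(A)^{mr}\geq r!\,s_1\cdots s_r\geq(rs_r/\eu)^r$, that is, $s_r\leq\eu\,\tau_\infty(A)^m/r$. Summing over $r$,
\[
|\Tr A|^m=|\Tr A^{\otimes m}|\leq\sum_{r=1}^{n^m}s_r\leq\eu\,(1+m\log n)\,\tau_\infty(A)^m .
\]
Now take $m$th roots and let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nuclear}}

If $T=\sum_i f_i(\cdot)y_i$, then $T^{\otimes k}z=\sum_J f_J(z)y_J$ has projective norm at most $(\sum_i\|f_i\|\,\|y_i\|)^k\|z\|_{\e_k(X)}$. Thus $\tau_\infty(T)\leq\|T\|_N$.

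Every linear form on the space of operators from $X$ to $Y$ can be written as $\Tr(Q\,\cdot)$ with $Q:Y\to X$. Testing it on operators of rank one shows that its norm with respect to $\|\cdot\|_N$ is $\|Q\|$. Hence there is a contraction $Q$ such that
\[ \|T\|_N=\Tr(QT)=\Tr(TQ). \]
Apply Lemma \ref{lem:trace} to $A=QT$ if $X$ is Euclidean, and to $A=TQ$ if $Y$ is Euclidean. In either case, \eqref{eq:ideal} gives $\|T\|_N\leq\tau_\infty(A)\leq\tau_\infty(T)$. \qed

\section{Further questions about the method}\label{sec:further}

\subsection{What is lost by avoiding randomness?}

Only the rate of convergence. Along the orders $k=mn^m$, with $n\geq2$ fixed, \eqref{eq:rate} gives $n-\rho_k(\ell_2^n)=O(1/\log k)$, while the random tensors of \cite[Lemma 4.3]{AMH21} give $O(k^{-1}\log k)$. We do not recover that finer estimate, and Theorems \ref{thm:main}--\ref{thm:nuclear} do not require it.

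\subsection{Does the method give the formula for general operators?}

It does in finite dimensions, if one grants the duality theorem which is also quoted in \cite[Section~2.3]{AMH24}. For $U:X\to\ell_2^d$, the $2$-summing norm $\pi_2(U)$ is the least $C$ such that $\sum_i|Ux_i|^2\leq C^2\sup_{f\in B_{X^*}}\sum_i|f(x_i)|^2$ for all finite families $(x_i)$ in $X$. Kwapie\'n's duality theorem (see \cite[Theorem 7.11]{DJT95}) states that
\[
\inf\pi_2(U)\pi_2(V^*)=\sup|\Tr(BTA)|,
\]
where the infimum is over factorizations $T=VU$ through some $\ell_2^d$, and the supremum is over all $d$ and all contractions $A:\ell_2^d\to X$ and $B:Y\to\ell_2^d$. The common value is the $2$-dominated norm $\gamma_2^*(T)$.

Lemma \ref{lem:trace} and \eqref{eq:ideal} show that $\gamma_2^*(T)\leq\tau_\infty(T)$. For the converse, let $z\in X^{\otimes k}$ and write $(\id\otimes U^{\otimes(k-1)})z=\sum_i x_i\otimes b_i$ with $(b_i)$ orthonormal. Then
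\[
|U^{\otimes k}z|^2=\sum_i|Ux_i|^2\leq\pi_2(U)^2\sup_{f\in B_{X^*}}\big|U^{\otimes(k-1)}(f\otimes\id)(z)\big|^2,
\]
so that $|U^{\otimes k}z|\leq\pi_2(U)^k\|z\|_{\e_k(X)}$ by induction. The same bound holds for $V^*$. Since $|w(T^{\otimes k}z)|\leq|(V^*)^{\otimes k}w|\,|U^{\otimes k}z|$ for $w\in(Y^*)^{\otimes k}$, formula \eqref{eq:duality} gives $\tau_\infty(T)\leq\pi_2(U)\pi_2(V^*)$. This recovers the finite-dimensional case of the identity $\tau_\infty=\gamma_2^*$ of \cite{AMH24}.

\end{document}
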